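\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A dimension dichotomy for artificial exits in conservative systems of several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conjecture of Motter and Letelier on the orbits that avoid a small exit in a chaotic region is proved for $C^1$-generic symplectic maps of any dimension $m$. If such a map is partially hyperbolic, these orbits form a set of fractional dimension, which tends to $m$ as the exit shrinks. Otherwise the dimension equals $m$ for exits of finite size. The main step applies to every accessible, volume preserving, partially hyperbolic $C^2$ map: escape through a ball is exponential, and the codimension of the trapped set lies between two powers of the radius. No ergodicity, mixing or bunching condition is assumed. Coupled kicked rotors illustrate both alternatives.
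\end{abstract}

\section{Introduction}

A closed system can be probed by opening an exit in its phase space and studying the orbits that never leave \cite{leak}. Motter and Letelier \cite{ml} turned this idea into a coordinate invariant test for chaos in several dimensions. Their test rests on a conjecture about typical systems. For a small exit in a chaotic region, the trapped orbits should form a set of fractional dimension that tends to the phase space dimension $m$ as the exit shrinks. Following Lau, Finn and Ott \cite{lau}, they add that in nonhyperbolic systems the value $m$ can be reached with an exit of finite size.

For uniformly hyperbolic systems the expected behaviour is known \cite{young,urb}, with exact asymptotics in the conformal case \cite{fp}. For partially hyperbolic maps, a theorem of Wu \cite{wu} implies that the dimension tends to $m$. It states no rate and leaves open whether the dimension is below $m$. Bounds below $m$ have been derived for homogeneous flows from exponential mixing \cite{km}, a property that is difficult to establish for nonlinear partially hyperbolic maps (see \cite{tz} for recent progress in dimension three). For conservative maps of this class, accessibility implies that almost every orbit is dense \cite{brin,bdp}, and with centre bunching it implies ergodicity \cite{bw}. Neither statement bounds an escape rate or a dimension. In the opposite direction, perturbations of area preserving maps produce horseshoes of nearly full dimension \cite{new,gor}, and related constructions exist in higher dimensions \cite{bcf}.

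Our purpose here is to prove the conjecture for $C^1$-generic symplectic maps and to decide exactly when a finite exit gives the value $m$. The main new ingredient is a quantitative form of the theorem of \cite{brin,bdp}: under the same hypotheses, escape through a ball is exponential, at a rate no smaller than a power of the radius. It follows that the dividing line is set by partial hyperbolicity. From dimension four on, the loss of uniform hyperbolicity does not force the dimension to be maximal.

Section 2 contains the definitions and the two theorems. The proofs occupy Section 3 and come in three parts: ($i$) exponential escape and the upper bound on the dimension; ($ii$) the lower bound; ($iii$) the generic alternative. Section 4 treats a family of coupled rotors, and Section 5 discusses the scope of the results.

\section{Chaos and exits}

Let $f$ be a diffeomorphism of a compact connected Riemannian manifold $M$ of dimension $m$, without boundary. We use the following notions.
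(1) An {\it exit} is a nonempty open set $E\subset M$, for instance an open ball $B(z,r)$.
(2) $M_n(E)$ is the set of points $x$ with $f^j(x)\notin E$ for $0\le j<n$.
(3) The {\it invariant set} is $I_E=\bigcap_nM_n(E)$. Its Hausdorff dimension is $D(E)$ and its upper box dimension is $\overline D(E)$.\footnote{In \cite{ml} only interior points of the closure of the escaping set are counted. In both theorems below the escaping set is dense, so the two definitions agree.}

The map is {\it partially hyperbolic} if there is a continuous invariant splitting $TM=F^s\oplus F^c\oplus F^u$, with $F^s$ and $F^u$ nonzero, such that in some metric
\[
|Df\,v^s|<1<|Df\,v^u|,\qquad |Df\,v^s|<|Df\,v^c|<|Df\,v^u|
\]
for unit vectors of the three bundles at any one point. The case $F^c=0$ is the uniformly hyperbolic one. We write $u=\dim F^u$. The bundles $F^s$ and $F^u$ are tangent to the stable and unstable foliations. The map is {\it accessible} if any two points are joined by a path made of finitely many {\it legs}, each contained in a stable or an unstable leaf.

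\begin{theorem}
Let $f$ be a $C^2$ accessible partially hyperbolic diffeomorphism that preserves a smooth volume. There are $\gamma,C,r_0>0$ with the following property. For each $r<r_0$ there is a $C^1$ neighbourhood ${\cal U}_r$ of $f$ such that, for every diffeomorphism $g\in{\cal U}_r$ and every ball $E$ of radius $r$, the sets defined by $g$ satisfy
\begin{equation}\label{escape}
\vol M_n(E)\le C_{g,r}\exp(-r^\gamma n)\qquad(n\ge1),
\end{equation}
\begin{equation}\label{dim}
m-Cr^u\le D(E)\le\overline D(E)\le m-r^\gamma .
\end{equation}
In particular, for $f$ itself every exit gives exponential escape and $\overline D(E)<m$.
\end{theorem}

Now let $M$ be symplectic. A property is {\it generic} if it holds on a countable intersection of open dense subsets of the space of $C^1$ symplectic diffeomorphisms. A generic map is transitive and has dense hyperbolic periodic orbits \cite{abc}. Hence all of $M$ is one chaotic region in the sense of \cite{ml}, and the conjecture concerns every small exit.

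\begin{theorem}
For a generic symplectic diffeomorphism $f$ of $M$ the following holds.

(a) If $f$ is partially hyperbolic, every exit gives exponential escape and $\overline D(E)<m$. Moreover $D(B(z,r))\to m$ as $r\to0$, uniformly in $z$. Thus $m-1<D(E)<m$ for all small balls $E$.

(b) If $f$ is not partially hyperbolic, there is $r_0>0$ such that $D(E)=m$ for every ball $E$ of radius less than $r_0$.
\end{theorem}

A periodic orbit will be called {\it elliptic} if all its multipliers are simple, nonreal and of modulus one. Such orbits persist under symplectic perturbations. The proofs use four known facts.

(F1) For a $C^2$ partially hyperbolic map, $F^s$ and $F^u$ are H\"older continuous and uniquely integrable. Their local leaves vary continuously in the $C^1$ topology, and the local holonomies are uniformly H\"older \cite{hps,psw}.

(F2) Partial hyperbolicity is a $C^1$-open property. The accessible maps contain an open dense subset of the partially hyperbolic symplectic maps (\cite{dw}; see also \cite[Theorem 7.1]{bochi}). Smooth symplectic maps are dense among the $C^1$ ones \cite{zeh}.

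(F3) A generic symplectic map is partially hyperbolic or has dense elliptic periodic points \cite{sx}.

(F4) If the slices of $Z\subset\mathbb R^i\times\mathbb R^j$ over all points of a ball in $\mathbb R^j$ have Hausdorff dimension at least $s>0$, then $Z$ has dimension at least $s+j$ \cite[2.10.25]{fed}.

\section{Dimension estimates}

Let $f$ be as in Theorem 1. The letters $c$ and $C$ denote positive constants that depend only on $f$. For a map $g$ near $f$ we put $S_n\psi=\sum_{j<n}\psi\circ g^j$. All metrics on $M$ are equivalent and $I_E$ decreases as $E$ grows, so we are free to choose the metric. We take the one in the definition of partial hyperbolicity and multiply it by a large constant. Then on balls of radius $100$ the metric is nearly flat and the splitting is nearly constant.

Consider the cone field $|v^s|+|v^c|\le\omega|v^u|$ defined by the splitting of $f$. An {\it admissible disc} is a compact embedded $C^1$ disc $W$ of dimension $u$ tangent to these cones. We write $W(x,t)$ for its closed intrinsic balls, and $|\cdot|$ or $d\sigma$ for its volume. Below we only use points at intrinsic distance at least $20$ from $\partial W$. For small $\omega$, the disc is a nearly flat graph around such a point. Hence, for $t\le5$ and any $y\in M$,
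\begin{equation}\label{balls}
ct^u\le|W(x,t)|\le Ct^u,\qquad |W(x,4)\cap B(y,t)|\le Ct^u .
\end{equation}

Let $\varphi$ be the logarithm of the Jacobian of $f$ along $F^u$, and let $\eta>0$. We take first $\omega$ small and then $g$ sufficiently $C^1$-close to $f$. Then $g$ preserves the cones and expands their vectors by at least a factor $\lambda>1$ that depends only on $f$. Also, the Jacobian $J_n$ of $g^n$ on any admissible disc satisfies
\begin{equation}\label{jac}
|\log J_n-S_n\varphi|\le\eta n .
\end{equation}
Distances in the discs contract backwards and $\varphi$ is H\"older, so
\begin{equation}\label{dist}
|S_n\varphi(x)-S_n\varphi(x')|\le C
\end{equation}
whenever $g^nx$ and $g^nx'$ are within distance $6$ in $g^nW$. We impose the same conditions on $g^{-1}$ and $F^s$, and we require the Jacobian of $g$ on $M$, relative to the invariant volume of $f$, to lie in $[e^{-\eta},e^\eta]$. The order of the choices is always $r$, $\eta$, $\omega$, ${\cal U}_r$.

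To pass from discs to $M$, take finitely many coordinate boxes, each filled by small parallel admissible discs, such that the concentric discs of half the radius cover $M$. Apply a high iterate of $g$. We obtain finitely many $C^1$ families of admissible discs $W$ with cores $X\subset W$. The cores cover $M$ and lie at distance at least $30$ from $\partial W$. We call these the {\it covering families}.

We shall use the following averaging inequality twice. Let $Y\subset W\cap B(y,t)$ with $t\le 5$, and let $Y^+$ be the $4$-neighbourhood of $Y$ in $W$. Suppose that $h>0$ varies by at most a factor $C$ over distances up to $4$, and that $\beta\ge0$ has integral at least $b$ over $W(x,4)$ for each $x\in Y$. Then
\begin{equation}\label{avg}
\int_Yh\,d\sigma\le\frac{Ct^u}{b}\int_{Y^+}\beta h\,d\sigma .
\end{equation}
Indeed, $h(x)\le Cb^{-1}\int_{W(x,4)}\beta h\,d\sigma$ on $Y$. Integrate in $x$, exchange the integrals and use the second bound in (\ref{balls}).

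\subsection*{($i$) Exponential escape}

The idea is that an orbit which often visits a ball must, with overwhelming probability, visit a larger ball on the same unstable leaf almost as often. Large deviations along unstable discs are a familiar tool \cite{young,dol}. Here conservation of volume lets us use them along stable leaves too, for the same orbit segments. Visits can then be carried along any accessibility path, as recurrence is in Brin's argument \cite{brin}.

By (F1) there is an integer $p\ge2$ such that the following holds for all small $\delta$. If $x$ and $y$ are joined by an unstable leg of length at most $1$ and $d(x,x')\le2\delta^p$, then the ball of radius $2$ about $x'$ in its unstable leaf meets $B(y,\delta/4)$. For fixed $\delta$ and small enough $\omega$ it follows that
\begin{equation}\label{leg}
W(x',3)\cap B(y,\delta/2)\ne\emptyset
\end{equation}
for all such $x,y,x'$ and all admissible discs through $x'$. Otherwise, take counterexamples with $\omega\to0$. Along a subsequence the points converge, and the local graphs converge to a graph tangent to $F^u$. This graph lies in an unstable leaf by unique integrability, which contradicts the preceding statement. We choose $p$ to serve for stable legs as well.

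Let $\chi_{x,\delta}$ be a $(1/\delta)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B(x,\delta)$ and to $0$ outside $B(x,2\delta)$.

\begin{lemma}
Let $\delta$ be small, let $\ell$ be an integer with $\lambda^\ell\ge16\,\delta^{-p}$, and let $\eta>0$. For every $g$ sufficiently $C^1$-close to $f$ there is a constant $C_g$ such that
\[
\int_M\exp\Big[\frac1\ell S_n\big(\chi_{x,\delta^p}-\chi_{y,\delta}\big)\Big]\,d\vol\le C_g\,e^{3\eta n}
\]
for all $n\ge1$ and all $x,y$ joined by a stable or unstable leg of $f$ of length at most $1$.
\end{lemma}

\begin{proof}
Put $\alpha=\chi_{x,\delta^p}$, $\beta=\chi_{y,\delta}$ and $\psi=\alpha-\beta$. Suppose first that the leg is unstable. Take a disc $W$ of a covering family, with core $X$, and fix $0\le s<\ell$. On $W$ define
\[
t_i=s+i\ell,\qquad \Phi_i=\exp\sum_{j<i}\psi\circ g^{t_j},\qquad dw_t=J_t\,e^{-S_t\varphi}\,d\sigma .
\]
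Let $X_i$ be the closed neighbourhood of $X$ in $W$ of radius $8\cdot2^{-i}$. Since $\lambda^{-t_i}\le2^{-i}$, the $4$-neighbourhood of $g^{t_i}X_{i+1}$ lies in $g^{t_i}X_i$.

Let $h$ be the density on $g^{t_i}W$ of the image of the measure $\Phi_i\,dw_{t_i}$. Between two points whose images are at most $4$ apart, $\log\Phi_i$ varies by at most $8\delta^{-p}\sum_{j\ge1}\lambda^{-j\ell}\le1$. Together with (\ref{dist}), this shows that $h$ varies by at most a factor $C$ over such distances.

Take $Y=g^{t_i}X_{i+1}\cap B(x,2\delta^p)$. By (\ref{leg}), the intrinsic ball of radius $4$ about any point of $Y$ contains an intrinsic ball of radius $\delta/2$ on which $\beta=1$. Thus (\ref{avg}) applies with $t=2\delta^p$ and $b=c\delta^u$. Its constant $C\delta^{(p-1)u}$ is below $1/4$ for small $\delta$, so
\begin{equation}\label{compare}
\int_{X_{i+1}}(\alpha\circ g^{t_i})\,\Phi_i\,dw_{t_i}\le\frac14\int_{X_i}(\beta\circ g^{t_i})\,\Phi_i\,dw_{t_i}.
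\end{equation}
For $\alpha,\beta\in[0,1]$ we have $e^{\alpha-\beta}\le(1-\beta/2)+2\alpha$. Multiply this inequality, evaluated at time $t_i$, by $\Phi_i$ and integrate over $X_{i+1}$. Extend the integral of the positive term $1-\beta/2$ to $X_i$, and bound the other term by (\ref{compare}). The result is
\[
\int_{X_{i+1}}\Phi_{i+1}\,dw_{t_i}\le\int_{X_i}\Phi_i\,dw_{t_i}.
\]
By (\ref{jac}), $dw_t/dw_{t'}\le e^{\eta|t-t'|}$, and $w_0=\sigma$. Iteration therefore gives
\[
\int_X\exp\Big[\sum_{i:\,t_i<n}\psi\circ g^{t_i}\Big]\,d\sigma\le e^{2\eta n}|W| .
\]
H\"older's inequality over the $\ell$ values of $s$ gives the same bound for $\int_X\exp(S_n\psi/\ell)\,d\sigma$. Integrating over the covering families, we obtain the bound $C_ge^{2\eta n}$ on $M$.

For a stable leg, apply this result to $g^{-1}$ and use
$S_n\psi=(\sum_{j<n}\psi\circ g^{-j})\circ g^{n-1}$. The change of variables costs at most a further factor $e^{\eta n}$.
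\end{proof}

There is $k$ such that any two points are joined by $k$ legs of length at most $1$, trivial legs being allowed. We recall the standard argument \cite{wil}. The sets reached from a fixed point with $j$ such legs are compact and cover $M$, so by Baire's theorem one of them has nonempty interior $U$. The sets of points joined to $U$ by $j$ legs of length less than $1$ are open and increase to $M$. By compactness one of them equals $M$.

Given $E=B(z,r)$, define
\[
\delta_k=r/2,\qquad\delta_{i-1}=\delta_i^{\,p},\qquad\varepsilon=\delta_0=(r/2)^{p^k}.
\]
Let $\ell$ be the least integer with $\lambda^\ell\ge16/\varepsilon$. Cover $M$ by $P\le C\varepsilon^{-m}$ balls of radius $\varepsilon$, and take $\eta\le1/(6Pk\ell)$. Join the centre $x$ of one of these balls to $z$ by a path with corners $x=x_0,\dots,x_k=z$. The sum of the functions $\chi_{x_{i-1},\delta_{i-1}}-\chi_{x_i,\delta_i}$ telescopes. Lemma 1 and H\"older's inequality with $k$ factors give
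\begin{equation}\label{chain}
\int_M\exp\Big[\frac1{k\ell}S_n\big(\chi_{x,\varepsilon}-\chi_{z,r/2}\big)\Big]\,d\vol\le C_g\,e^{3\eta n}.
\end{equation}
On $M_n(E)$ we have $S_n\chi_{z,r/2}=0$, while every point has $S_n\chi_{x,\varepsilon}\ge n/P$ for at least one of the $P$ centres. By Markov's inequality and (\ref{chain}),
\begin{equation}\label{rate}
\vol M_n(E)\le PC_g\,e^{-\kappa(r)n},\qquad
\kappa(r)=\frac1{2Pk\ell}\ge\frac{c\,r^{mp^k}}{\log(1/r)} .
\end{equation}

Let $\Lambda>1$ be a Lipschitz constant for all $g$ near $f$. A point within distance $(r/2)\Lambda^{-n}$ of $I_E$ belongs to $M_n(B(z,r/2))$. Shrink ${\cal U}_r$ so that (\ref{rate}) also holds for the radius $r/2$. Then the $\rho$-neighbourhood of $I_E$ has volume $O(\rho^{\kappa(r/2)/\log\Lambda})$, that is,
\[
\overline D(E)\le m-\kappa(r/2)/\log\Lambda .
\]
This proves (\ref{escape}) and the upper bound in (\ref{dim}) for small $r$, with $\gamma=mp^k+1$.

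\subsection*{($ii$) The lower bound}

We build a Cantor set of trapped points in each disc, as in \cite{urb,wu}. To obtain the rate we use time blocks of length about $r^{-u}$ and carry a small exceptional set from one block to the next, in the spirit of \cite{ps}.

Put $E'=B(z,2r)$ and $N=\lfloor c_1r^{-u}\rfloor$, where $c_1$ will be fixed below. For small $r$ we have $2\lambda^{-N}\le r$. We require in addition $\eta\le1/N$. By (\ref{jac}) and (\ref{dist}), for $j\le N$ the Jacobian $J_j$ then varies by at most a factor $C$ between points whose images are at most $6$ apart. We refer to this as bounded distortion.

For a unit ball $V$ in an admissible disc,
\begin{equation}\label{hit}
|V\cap g^{-j}E'|\le Cr^u\qquad(0\le j\le N).
\end{equation}
This is (\ref{avg}) with $Y=g^jV\cap E'$, $\beta=1$ and $h=(1/J_j)\circ g^{-j}$, because $g^{-j}Y^+$ lies in a ball of radius $5$.

Take a disc $W$ of a covering family. A ball of generation $i$ will be a unit ball in $g^{iN}W$, and generation $0$ is a single unit ball centred in the core. Given a ball $V$ of generation $i$, choose a maximal $3$-separated set in the image under $g^N$ of the concentric ball of radius $1/2$. The unit balls $V'$ about these points are the {\it children} of $V$. They are disjoint and $g^{-N}V'\subset V$. The balls of radius $3$ with the same centres cover the image, so (\ref{balls}) and bounded distortion give
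\[
\sum_{V'}|g^{-N}V'|\ge b_0,
\]
where $b_0>0$ depends only on $f$.

We identify points of $g^{iN}W$ with orbits starting in $W$, and call the times $(i-1)N\le j<iN$ block $i$. A ball of generation $i$ is {\it good} if it meets two conditions:

(G1) all its points avoid $E$ during blocks $1,\dots,i-1$;

(G2) its points that visit $E'$ during block $i$ have volume at most $b_0/4$.

\noindent The ball of generation $0$ is good by convention.

Let $V$ be good, of generation $i$. During block $i$ each child has diameter at most $2\lambda^{-N}\le r$. A child can therefore violate (G1) only if all its points visit $E'$ during that block. By (G2) for $V$, the preimages of these children have total volume at most $b_0/4$.

If a child $V'$ violates (G2), bounded distortion shows that at least a fraction $c$ of $g^{-N}V'$ visits $E'$ during block $i+1$. By (\ref{hit}), the preimages of these children have total volume at most $CNr^u$. We fix $c_1$ so that this is at most $b_0/4$. The preimages of the good children then have total volume at least $b_0/2$.

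Keep only good children at every step. Call $Q=g^{-iN}V\subset W$ a cell of generation $i$ when $V$ is kept. The cells are compact and nested, have diameter at most $2\lambda^{-iN}$, and by (G1) shrink to a subset of $I_E$. Define a probability $\mu$ on this subset by dividing the mass of each ball among its good children in proportion to $|g^{-N}V'|$.

The share of $V'$ is at most $(2/b_0)|g^{-N}V'|$. By bounded distortion this is at most $C_1/J_N(x)$ for every $x\in g^{-N}V'$, where $C_1>1$ depends only on $f$. The chain rule gives $\mu(Q)J_{iN}\le C_1^i$ on a cell $Q$ of generation $i$. Integrating over $Q$, and using $\int_QJ_{iN}\,d\sigma=|V|\ge c$, we find
\[
\mu(Q)\le C\,C_1^i\,|Q| .
\]
Given a small $\rho$, take the least $i$ with $\lambda^{-iN}\le\rho$. The cells of generation $i$ that meet $W(x,\rho)$ are disjoint and lie in $W(x,3\rho)$. Hence
\[
\mu(W(x,\rho))\le C\,C_1^i\rho^u\le C\rho^{\,u-\log C_1/(N\log\lambda)} .
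\]
By the mass distribution principle, $I_E\cap W$ has dimension at least $u-Cr^u$. This holds for every disc of a covering family, so (F4) gives $D(E)\ge m-Cr^u$. Theorem 1 is proved.

\subsection*{($iii$) The generic alternative}

All maps in this part are symplectic. Fix $j\ge1$. For each smooth accessible partially hyperbolic $f$, choose $r<\min(r_0,1/j)$ with $Cr^u<1/j$, where the constants are those of Theorem 1. Let ${\cal G}_j$ be the union of the corresponding open sets ${\cal U}_r$. By (F2), its closure contains all partially hyperbolic maps. A generic map that is partially hyperbolic therefore lies in every ${\cal G}_j$.

For such a map, any exit contains a ball of radius $1/j$ for some $j$, so it gives exponential escape and $\overline D(E)<m$. Also, for each $j$, all sufficiently small balls have $D(E)>m-1/j$. This proves Theorem 2(a).

For part (b) we insert a thick horseshoe near an elliptic orbit. The idea goes back to Newhouse \cite{new}, and the device of spreading an isotopy along a periodic orbit is used in \cite{bd}. We give the details because we need a dimension bound that survives perturbation in any dimension.

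\begin{lemma}
Let $f$ have an elliptic orbit in an open set $U$, and let $s<m$. Then $f$ lies in the closure of an open set of maps $g$ for which $\bigcap_{n\ge0}g^{-n}U$ has Hausdorff dimension greater than $s$.
\end{lemma}

\begin{proof}
We first construct a model. Put $\nu=m/2$ and use the maximum norm on $\mathbb R^\nu\times\mathbb R^\nu$. For a large integer $N$ and $v\in\{\frac1{2N},\frac2{2N},\dots,\frac12\}^\nu$, let
\[
R_v=\{|x-v|\le1/(8N),\ |y|\le1\}.
\]
There is a compactly supported Hamiltonian isotopy $\Psi_t$, with $\Psi_0$ the identity, such that
\[
\Psi_1(x,y)=\big(8N(x-v),\ v+y/(8N)\big)\quad\mbox{on }R_v .
\]
For $\nu=1$, move the rectangles far apart horizontally, reshape them by an area preserving linear motion, raise them to their final heights and slide them into place. They remain disjoint, and each motion has a polynomial Hamiltonian, which we cut off near the moving rectangle. For $\nu>1$, add $\nu$ copies of this Hamiltonian and cut off outside a large invariant product of discs.

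Let $G=\Psi_1+(e_1,e_2)$ be $C^1$-close to $\Psi_1$, so that $|e_i|\le1/8$ and $G$ is $16N$-Lipschitz on each $R_v$. Fix $y_0$ with $|y_0|\le1$ and any sequence $(v_n)_{n\ge0}$. The equations of an orbit with this itinerary are
\[
x_n=v_n+\frac{x_{n+1}-e_1(x_n,y_n)}{8N},\qquad
y_{n+1}=v_n+\frac{y_n}{8N}+e_2(x_n,y_n).
\]
Their right sides define a continuous self-map of the compact convex set of sequences in $\prod_nR_{v_n}$ with the given $y_0$. By the Schauder--Tychonoff theorem there is a solution.

Distinct boxes are at least $1/(4N)$ apart. Two initial points whose itineraries first differ at step $n$ are thus at least $(16N)^{-n}/(4N)$ apart. So the trapped points of the slice $y=y_0$ admit a Lipschitz map onto the space of sequences in $N^\nu$ symbols with metric $(16N)^{-n}$. That space has dimension $\nu\log N/\log(16N)$. By (F4), the set of points that stay in $\bigcup R_v$ under $G$ has dimension at least
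\[
\nu+\nu\,\frac{\log N}{\log(16N)} .
\]
Fix $N$ so that this exceeds $s$.

It remains to realise $\Psi_1$ as a return map. By (F2) we may assume that $f$ is smooth. Let $\tau$ be the period of the elliptic orbit. Choose Darboux coordinates centred at one of its points in which $Df^\tau(0)$ is a product of plane rotations. For a large prime $q$, approximate this matrix within $O(1/q)$ by a product $L$ of rotations of order $q$.

The germ $f^{-\tau}\circ L$ has a generating function $x\cdot y'+\Sigma(x,y')$, where $\Sigma$ and $D\Sigma$ vanish at $0$ and $D^2\Sigma=O(1/q)$ near $0$. Cutting off $\Sigma$ at a small radius preserves the last bound. Composing $f$ with the resulting map gives $f_1$, at $C^1$ distance $O(1/q)$ from $f$, with $f_1^\tau=L$ on a Euclidean ball $Z$ about $0$. Take $Z$ so small that $Z,\dots,f_1^{\tau-1}Z$ are disjoint and contained in $U$.

Choose a ball $B\subset Z$ for which $B,LB,\dots,L^{q-1}B$ are disjoint. By a translation and a dilation, rescale the model so that its boxes and the support of $\Psi_t$ lie in $B$. Define
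\[
H=L^j\circ\Psi_{(j+1)/q}\circ\Psi_{j/q}^{-1}\circ L^{-j}\quad\mbox{on }L^jB\qquad(0\le j<q),
\]
and let $H$ be the identity elsewhere. Rescaling does not change first derivatives and $L$ is an isometry, so $H$ is at $C^1$ distance $O(1/q)$ from the identity. The map $f_2=f_1\circ H$ satisfies $f_2^{q\tau}=\Psi_1$ on $B$. For every $g$ near $f_2$, the model estimate applies to $G=g^{q\tau}$, and the intermediate iterates of the boxes stay in $U$. Letting $q\to\infty$ proves the lemma.
\end{proof}

Let $U$ range over the finite unions of members of a countable basis of $M$, and $s$ over the rationals below $m$. Let ${\cal E}_U$ be the open set of maps with an elliptic orbit in $U$. Let ${\cal H}_{U,s}$ be the interior of the set of maps for which $\bigcap_{n\ge0}g^{-n}U$ has dimension greater than $s$. By Lemma 2, the union of ${\cal H}_{U,s}$ with the complement of $\overline{{\cal E}_U}$ is open and dense. Hence, for a generic map,
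\begin{equation}\label{ell}
D(E)=m\quad\mbox{whenever some elliptic orbit is disjoint from }\overline E .
\end{equation}
If the map is not partially hyperbolic, (F3) provides two distinct elliptic orbits. Let $3r_0$ be their distance. A closed ball of radius less than $r_0$ misses one of them, and Theorem 2(b) follows.

\section{Example}

Both alternatives occur near coupled kicked rotors. On the four-dimensional torus consider the symplectic map $T_A$ given, modulo $1$, by
\begin{align*}
I_1'&=I_1+A\theta_1+\frac K{2\pi}\sin(2\pi\theta_1)\cos(4\pi\theta_2), &\theta_1'&=\theta_1+I_1',\\
I_2'&=I_2+\frac K\pi\cos(2\pi\theta_1)\sin(4\pi\theta_2), &\theta_2'&=\theta_2+I_2',
\end{align*}
where $K=1/2$ and $A$ is an even integer. The point $(I_1,\theta_1,I_2,\theta_2)=(0,\frac12,0,0)$ is fixed. The derivative there consists of two blocks of determinant one, with traces $A+3/2$ and $0$.

For $A=0$ this is the system of \cite{ml}, where the exit $E_0$ is the ball of radius $0.23$ about $(0.278,0.510,0.450,0.761)$. The fixed point has multipliers $(3\pm i\sqrt7)/4$ and $\pm i$, so it is elliptic, and it lies outside $\overline{E_0}$. By (\ref{ell}), $D(E_0)=4$ for a generic symplectic map in a $C^1$ neighbourhood of $T_0$. This is the value suggested in \cite{ml} for $T_0$.\footnote{The numerical evidence given there needs care. The initial points used to measure the dimension lie on the plane $I_2=\theta_2=1/2$. Along their exact orbits $\theta_2$ alternates between $1/2$ and $0$, so these orbits never enter $E_0$.}

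Now let $A$ be large. Up to terms bounded independently of $A$, we have $DT_A=A\Pi$ and $DT_A^{-1}=A\Pi'$, where
\[
\Pi\xi=\xi_{\theta_1}(1,1,0,0),\qquad \Pi'\xi=(\xi_{I_1}-\xi_{\theta_1})(1,0,0,0)
\]
are projections of rank one. The cone $|\xi-\Pi\xi|\le|\Pi\xi|$ is therefore strictly invariant and expanded under $DT_A$, and the same holds for $\Pi'$ under $DT_A^{-1}$. By the cone criterion, with an adapted metric \cite{gou}, $T_A$ is partially hyperbolic with $u=1$ and a two-dimensional centre.

The simple multipliers $\pm i$ remain on the unit circle under symplectic perturbation, so no symplectic map near $T_A$ is uniformly hyperbolic. Nevertheless, by (F2), the accessible maps contain an open dense subset of a neighbourhood of $T_A$. By Theorem 1, each $C^2$ map in this subset has $\overline D(E)<4$ for every exit, and
\[
4-Cr\le D(E)\le4-r^\gamma
\]
for all small balls of radius $r$. These systems are robustly nonhyperbolic, and no exit gives them an invariant set of maximal dimension.

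\section{Final remarks}

We have shown that the conjecture behind the fractal method of \cite{ml} holds for chaotic regions of typical symplectic maps, when typical means $C^1$-generic. There are two further consequences.
(1) For these maps the dimension of the invariant set detects partial hyperbolicity, since the value $m$ is attained by some exit exactly when that structure is absent. For $m=2$ partial and uniform hyperbolicity coincide, which agrees with the distinction drawn in \cite{lau}.
(2) The upper bound extends to any conservative flow whose time-one map satisfies the hypotheses of Theorem 1, because a trajectory that avoids $E$ avoids it at integer times. The trapped set of a flow is unchanged by a reparametrisation of time, so this bound has the invariance sought in \cite{ml}.

The results also have limits. The exponent $\gamma$ is far larger than the value $m$ that one expects when the escape rate is proportional to the volume of the exit. Theorem 2(b) uses $C^1$ perturbations and does not determine the dimension for a given analytic map such as $T_0$. Finally, we have not addressed the part of the conjecture that concerns exits placed in regular regions.

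\end{document}
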